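\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\al}{\alpha}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\begin{center}
{\bf Root spaces of the elliptic Lie algebras and superalgebras\\
with rank $\geq 2$: a proof by gluing}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
H.~Yamane attached a finitely presented Lie superalgebra to every reduced
or non-reduced elliptic root system $R$ of rank $\geq 2$. He showed that its
Cartan subalgebra does not collapse, and that its non-isotropic roots
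are the elements of $R$, each with multiplicity one. We give a simpler proof
of this theorem in full. We glue Kac--Moody superalgebras, one for
each edge of the Dynkin diagram, and Schur's lemma shows that they fit together.
No unfolding and no list of affine superalgebras is needed.
\end{abstract}

\section*{Introduction}

Elliptic root systems go back to K.~Saito's paper \cite{S} of 1985. In 2000,
K.~Saito and D.~Yoshii \cite{SY} described the Lie algebra of a simply-laced
system in three ways: by a lattice vertex algebra, by generators and
relations, and as an amalgam of a Heisenberg algebra and an affine algebra.
In 2004, H.~Yamane found finite presentations in rank $\geq 2$, first for the
reduced marked systems \cite{Y1} and then for all systems \cite{Y2}; the
non-reduced ones lead to superalgebras. In 2009, S.~Azam, H.~Yamane and
M.~Yousofzadeh \cite{AYY} gave an exposition of the reduced case. For loop
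realizations of the related extended affine Lie algebras, see \cite{ABP}.

Our subject is the main theorem of \cite{Y2}, restated as
Theorem~\ref{main} below. The proof in \cite{Y2}, which is the only one we know
that covers all cases, has two parts. The first bounds the root spaces from
above. It goes through six types of rank one subsystems and eleven types of
rank two subsystems, and refers to \cite{Y1} for most of the computations. The
second shows that the algebra does not collapse. There the diagram is
unfolded, according to its type, into a larger one which may have isotropic odd
nodes. The generators are sent to explicit elements of the resulting loop
superalgebra, and the relations have to be checked on those elements.

We replace the second part by a gluing argument. Each defining relation involves
at most two vertices of the diagram. For one edge, the relations hold in a
Kac--Moody superalgebra on three nodes, almost all of them for reasons of weight.
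To glue these algebras it is enough to glue their components of height $-1$, $0$
and $1$. Only one condition then involves three vertices: the imaginary root
vectors of two neighbours of $\al$ must commute on the root spaces of weights
$\pm\al+\Z a$. This follows from Schur's lemma. For the first part we keep
Yamane's idea of a third simple root on each edge, and we reduce the
computations to the short proof of Lemma~\ref{third}.

Building a graded algebra from its local part is V.~Kac's method
\cite{K1,K2}. Using an invariant form to obtain the Jacobi identity of a local
part is an idea found in J.~Faulkner \cite{F}, H.~Rubenthaler \cite{R} and
N.~Sasano \cite{Sa}. Assembling an object from its rank two pieces is familiar
from the Curtis--Tits theorem. We take four standard things for granted: the
basic properties of real affine roots, the finite dimensional modules of
$\mathfrak{sl}_2$ and $\mathfrak{osp}(1|2)$, the invariant form of a
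symmetrizable contragredient superalgebra, and the structure of the affine Lie
algebra $A_1^{(1)}$. Each is stated where it is used.

The plan is the following. In \S1 we treat the root system and prove a descent
lemma. In \S2 we define the algebra and state Lemma~\ref{cartan}
(non-collapse) and Theorem~\ref{main}. In \S3 we deduce the theorem from
that lemma, and in \S4 we prove the lemma.

\section{Preliminary}

\subsection{Quasi-elliptic base systems}

Let $l\geq2$, and let $\cE$ be a complex vector space of dimension $l+4$ with a
non-degenerate symmetric bilinear form $J$. For non-isotropic $\mu$, put
$\mu^\vee=2\mu/J(\mu,\mu)$ and $s_\mu\lambda=\lambda-J(\mu^\vee,\lambda)\mu$.
Fix linearly independent vectors $\al_0,\dots,\al_l,a$ such that
$(J(\al_i^\vee,\al_j))$ is a generalized Cartan matrix of affine type and
$J(a,a)=J(a,\al_i)=0$. Put
\[
\Pi=\{\al_0,\dots,\al_l\},\qquad Q=\Z\Pi+\Z a,\qquad
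W=\langle s_\al\mid\al\in\Pi\rangle .
\]
We call the elements of $\Pi$ {\it vertices}. Two distinct vertices are
{\it adjacent} if they are not orthogonal. Multiplying $J$ by a constant only
rescales the generators $h_\sigma$ of \S2, so we assume that $J$ is positive
semidefinite on $\mathbb{R}Q$. The isotropic elements of $Q$ form the group
$\Z\delta+\Z a$, where $\delta\in\Z_+\Pi$ is the primitive null root.

Let $k:\Pi\to\N$ and $g:\Pi\to2^{\Z}$ take equal values on $W$-conjugate
vertices, the values of $k$ having greatest common divisor $1$. As in \cite{Y2},
$\cD=(\cE,\Pi,a,k,g)$ is a {\it quasi-elliptic base system} (QEBS) if the
following hold for all adjacent $\al$, $\beta$.
\begin{itemize}
\item[(KG1)] If $J(\beta^\vee,\al)=-1$, then $k(\beta)/k(\al)$ is an integer
dividing $J(\al^\vee,\beta)$.
\item[(KG2)] If $g(\al)\neq\emptyset$, then $J(\al^\vee,\beta)=-2$.
\item[(KG3)] The set $g(\al)k(\al)/k(\beta)$ is $\emptyset$, $\Z$, $2\Z$ or
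$2\Z+1$.
\end{itemize}
Fix a QEBS, and put
\[
R_\al=(\al+\Z k(\al)a)\cup(2\al+g(\al)k(\al)a),\qquad
R=R(k,g)=\bigcup_{\al\in\Pi}WR_\al .
\]
An element of $W\Pi$ has all its coefficients of one sign, and
$W\Pi\cap\C\al=\{\pm\al\}$ \cite[\S5.1]{K3}. Hence
\begin{equation}\label{shape}
R\subset(\Z_+\Pi\cup\Z_-\Pi)+\Z a,\qquad
R\cap(\C\al+\C a)=R_\al\cup-R_\al .
\end{equation}
For $\nu\in R$, let $p(\nu)=1$ if $2\nu\in R$, and $p(\nu)=0$ otherwise. By
(KG2) we have $J(\nu^\vee,Q)\subset\Z$ for all $\nu\in R$. In particular
$J(\nu^\vee,Q)\subset2\Z$ if $p(\nu)=1$.

Let $c(\al)=2$ if $g(\al)$ is $\Z$ or $2\Z+1$. Otherwise let $c(\al)=1$; in this
case $g(\al)\subset2\Z$. Put
\[
\al^*=c(\al)\al+k(\al)a\in R_\al .
\]
Since $l\geq2$, two adjacent vertices can be named $\al$, $\beta$ so that
$J(\beta^\vee,\al)=-1$. We then call $(\al,\beta)$ an {\it edge}, and we always
write
\[
m=-J(\al^\vee,\beta)\in\{1,2,3\},\qquad y=k(\beta)/k(\al),\qquad c=c(\al).
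\]
The axioms give
\begin{equation}\label{edge}
g(\beta)=\emptyset,\qquad cy\in\{1,m\},\qquad
g(\al)=\emptyset\ \text{ unless } m=2 .
\end{equation}

\begin{lemma}\label{roots}
{\rm(1)} $s_\nu R=R$ for all $\nu\in R$.

{\rm(2)} Under $\langle s_\al,s_{\al^*}\rangle$, each element of $\pm R_\al$ is
conjugate to some $\mu\in\{\al,\al^*\}$, or to $2\mu$ for such a $\mu$ with
$p(\mu)=1$.
\end{lemma}

\begin{proof}
For $\xi\in\C\Pi$, define $t_\xi$ on $\C Q$ by
$t_\xi\lambda=\lambda-J(\xi,\lambda)a$. For $\gamma\in\Pi$, put
$\gamma^\dagger=k(\gamma)\gamma^\vee/c(\gamma)$. Then
$s_{\gamma^*}=s_\gamma t_{\gamma^\dagger}$ on $\C Q$. For
$\gamma,\gamma'\in\Pi$, consider $j=J(\gamma^\dagger,\gamma')/k(\gamma')$. It is
$2/c(\gamma)$ if $\gamma=\gamma'$. It is $-m/(cy)$ or $-y$ if $(\gamma,\gamma')$
is an edge or a reversed edge, respectively, and it is $0$ otherwise. By (KG3)
and \eqref{edge}, in each case $j\in\Z$ and $g(\gamma')+2j=g(\gamma')$. So the
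lattice $M$ spanned by the $\gamma^\dagger$ is $W$-stable, and $t_\xi$ preserves
every $R_{\gamma'}$ for $\xi\in M$. As $t_\xi w=wt_{w^{-1}\xi}$, we get
$t_\xi R=R$. Thus $s_{\gamma^*}R=R$.

The map $t_{\al^\dagger}$ sends $\al$ to $\al-2k(\al)a/c(\al)$. If $c(\al)=1$,
the orbits of $\al$ and $\al^*$ under its powers make up $\al+\Z k(\al)a$. If
$c(\al)=2$, they are $\al+\Z k(\al)a$ and $2\al+(2\Z+1)k(\al)a$. In both cases
the other elements of $R_\al$ lie in $2(\al+\Z k(\al)a)$. Since
$s_\al R_\al=-R_\al$, this gives (2). By (2), every $s_\nu$ is a product of
reflections $s_\gamma$ and $s_{\gamma^*}$, which gives (1).
\end{proof}

\subsection{Integrable pairs and descent}

An {\it $\cE$-algebra} is a Lie superalgebra $G$, together with a linear map
$\sigma\mapsto h_\sigma$ from $\cE$ onto an even abelian subalgebra $\fh$, such that
\[
G=\bigoplus_{\lambda\in Q}G_\lambda,\qquad
G_\lambda=\{x\mid[h_\sigma,x]=J(\sigma,\lambda)x\text{ for all }\sigma\}.
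\]
It is {\it faithful} if $\sigma\mapsto h_\sigma$ is injective. Homomorphisms
between $\cE$-algebras are understood to send $h_\sigma$ to $h_\sigma$.
We abbreviate $[x,[x',z]]$ to $xx'z$ and $(\ad x)^jz$ to $x^jz$. The sign $\sim$
means equality up to a non-zero factor.

Let $\mu\in R$. A {\it $\mu$-pair} consists of locally ad-nilpotent elements
$e\in G_\mu$ and $f\in G_{-\mu}$ of parity $p(\mu)$ with $[e,f]=h_{\mu^\vee}$.
If they are odd, then
\begin{equation}\label{odd}
[[e,e],f]=-4e,\qquad [[e,e],[f,f]]=-8h_{\mu^\vee}.
\end{equation}
Put $n=\exp(\ad e)\exp(-\ad f)\exp(\ad e)$, replacing $(e,f)$ by
$(\frac14[e,e],-\frac14[f,f])$ in the odd case. This automorphism of the Lie
superalgebra $G$ sends $h_\sigma$ to $h_{s_\mu\sigma}$. So it sends $G_\lambda$
onto $G_{s_\mu\lambda}$, and $\nu$-pairs to $s_\mu\nu$-pairs. It preserves every
subalgebra containing $e$ and $f$.

The pair makes $G$ a direct sum of finite dimensional simple modules of
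$\mathfrak{sl}_2$ or $\mathfrak{osp}(1|2)$. In both cases such a module is a
single string, with $h_{\mu^\vee}$-eigenvalues $-d,-d+2,\dots,d$. Thus, for
$0\ne v\in G_\lambda$ and $r=-J(\mu^\vee,\lambda)$,
\begin{equation}\label{string}
fv=0\iff(r\geq0\text{ and }e^{r+1}v=0),\qquad
fv=0\ \Longrightarrow\ n^{\pm1}v\sim e^rv .
\end{equation}
The same holds with $e$, $f$ exchanged and $r=J(\mu^\vee,\lambda)$.

The next lemma is the usual argument for Kac--Moody algebras
(cf.\ \cite[\S\S1.2, 5.1]{K3} and \cite[Lemma~1.3]{Y2}).

\begin{lemma}\label{descent}
Let $I$ be $\{0\}$ or $\Z a$, and let $T\subset R$ be linearly independent
modulo $\C I$. Let $G$ be an $\cE$-algebra generated by $\fh$ and $\fh$-stable
subsuperspaces $V_\tau^\pm$ $(\tau\in T)$ with weights in $\pm\tau+I$. Assume
that, for $\tau,\rho\in T$,
\begin{equation}\label{local}
[V_\tau^+,V_\rho^-]=0\ \text{ if }\tau\neq\rho,\qquad
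[[V_\tau^+,V_\tau^-],V_\rho^\pm]\subset V_\rho^\pm .
\end{equation}

{\rm(1)} $G=G^-\oplus G^0\oplus G^+$, where $G^\pm$ is generated by the
$V_\tau^\pm$ and $G^0=\fh+\sum_\tau[V_\tau^+,V_\tau^-]$.

{\rm(2)} Suppose that $G$ has a $\tau$-pair for every $\tau\in T$. Then each
non-isotropic weight of $G$ is conjugate under
$\langle s_\tau\mid\tau\in T\rangle$ to a weight whose weight space lies in the
subalgebra generated by a single $V_\tau^+$.

{\rm(3)} Suppose that $I=\{0\}$, $V_\tau^+=\C e_\tau$ and $V_\tau^-=\C f_\tau$
for $\tau$-pairs $(e_\tau,f_\tau)$. Then $G_0=\fh$, and each non-isotropic weight
of $G$ lies in $R$ and has multiplicity one.
\end{lemma}

\begin{proof}
(1) The space $G^0$ normalizes every $V_\rho^\pm$. Induction on the length of a
bracket gives $[V_\tau^\mp,G^\pm]\subset G^\pm+G^0$. So the sum contains the
generators and is stable under them. It is direct by weights.

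(2) Let $\lambda$ be a non-isotropic weight, say of $G^+$. Since
$J(\lambda,\lambda)>0$, some $\tau\in T$ has $J(\lambda,\tau)>0$. If
$\lambda\notin\N\tau+I$, then $s_\tau\lambda$ still has a positive coefficient,
so it is a weight of $G^+$ of smaller height. We end with a weight in some
$\N\tau+I$, and (1) applies. A weight of $G^-$ is brought into some $-\N\tau+I$
in the same way, and then reflected.

(3) The subalgebra generated by $e_\tau$ is $\C e_\tau+\C[e_\tau,e_\tau]$, and
the second term vanishes unless $2\tau\in R$. Apply (1), (2) and
Lemma~\ref{roots}(1).
\end{proof}

\section{Elliptic Lie algebras and superalgebras}

\subsection{Generators and relations}

We say that $\pm\al$ and $\pm\al^*$ {\it lie over} the vertex $\al$. Let $\cB$ be
the set of all these roots. For $\mu,\nu\in\cB$, put
$x_{\mu,\nu}=\max\{1,\,1-J(\mu^\vee,\nu)\}$. (For $J(\mu^\vee,\nu)\geq0$ the
exponent is printed as $0$ in \cite{Y2}. This is a misprint for $1$, since the
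exponent $0$ would impose $E_\nu=0$.)

The Lie superalgebra $\fg_\cD$ has even generators $h_\sigma$
$(\sigma\in\cE)$ and generators $E_\mu$ $(\mu\in\cB)$ of parity $p(\mu)$. Its
relations are the following, where $(\al,\beta)$ runs over the edges.
\begin{itemize}
\item[(SR1)] $h_\sigma$ is linear in $\sigma$.
\item[(SR2)] $[h_\sigma,h_\tau]=0$.
\item[(SR3)] $[h_\sigma,E_\mu]=J(\sigma,\mu)E_\mu$.
\item[(SR4)] $[E_\mu,E_{-\mu}]=h_{\mu^\vee}$ for $\mu\in\{\gamma,\gamma^*\}$,
$\gamma\in\Pi$.
\item[(SR5)] $(\ad E_\mu)^{x_{\mu,\nu}}E_\nu=0$ for $\mu\neq\pm\nu$.
\item[(SR6)] $c\,(\ad E_{\al^*})^yE_\beta=(\ad E_\al)^{cy}E_{\beta^*}$.
\item[(SR7)] $(-1)^{c+1}c\,(\ad E_{-\al^*})^yE_{-\beta}
=(\ad E_{-\al})^{cy}E_{-\beta^*}$.
\item[(SR8)] $(\ad E_\al)^i(\ad E_{\al^*})^{y-i}E_\beta=0$ for $0<i<y$.
\item[(SR9)] $(\ad E_{-\al})^i(\ad E_{-\al^*})^{y-i}E_{-\beta}=0$ for $0<i<y$.
\end{itemize}
If $m=1$, the edges $(\al,\beta)$ and $(\beta,\al)$ give the same relations, and
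we keep only one of them. The relations are homogeneous, so $\fg_\cD$ is an
$\cE$-algebra. We write $\fh_\cD$ for its subalgebra $\fh$.

\begin{lemma}[{\cite[Lemma~2.1]{Y2}}]\label{cartan}
The algebra $\fg_\cD$ is faithful, that is, $\dim\fh_\cD=l+4$.
\end{lemma}

We prove this in \S4.

\subsection{Main theorem}

\begin{theorem}[{\cite[Theorem~2.1]{Y2}}]\label{main}
For every QEBS $\cD$ with $l\geq2$,
\[
\fg_\cD=\fh_\cD\oplus\bigoplus_{\nu\in R(k,g)}\fg_{\cD,\nu}\oplus
\bigoplus_{(i,j)\in\Z^2\setminus\{(0,0)\}}\fg_{\cD,i\delta+ja}.
\]
Here $\fg_{\cD,0}=\fh_\cD$, and $\dim\fg_{\cD,\nu}=1$ for every
$\nu\in R(k,g)$.
\end{theorem}

\section{Proof of Theorem~\ref{main}}

Lemma~\ref{cartan} is used in Subsec.~3.2, but not in Subsec.~3.1.

\subsection{One vertex and one edge}

Let $S$ be a vertex or an edge. Define $\fg_S$ by the generators $h_\sigma$ and
$E_\mu$, with $\mu$ lying over a vertex of $S$, and by those relations (SR1--9)
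which involve only these generators. There are natural homomorphisms
$\fg_\gamma\to\fg_S\to\fg_\cD$ for each vertex $\gamma$ of $S$. In all these
algebras $\ad E_\mu$ is nilpotent on each generator, hence locally nilpotent.
So the elements in (SR4) form $\mu$-pairs. We denote their automorphisms by
$n_\mu$.

For a vertex $\al$, put $T_\al=\{\al^*,-\al\}$. For an edge $S=(\al,\beta)$,
choose $\gamma\in\{\al,\beta\}$ and $w\in W$ from the following table, which is
exhaustive by \eqref{edge}. Put $\theta=w\gamma^*$ and
$T_S=\{\al,\beta,-\theta\}$.
\[
\begin{array}{cl|c|c|c|c}
 & &\gamma&w&\theta\bmod\Z a&J(\al^\vee,\theta),\ J(\beta^\vee,\theta)\\ \hline
\text{(i)}&cy=1,\ m\leq2&\beta&s_\al&m\al+\beta&m,\ 2-m\\
\text{(ii)}&cy=1,\ m=3&\beta&s_\beta s_\al&3\al+2\beta&0,\ 1\\
\text{(iii)}&cy=m=2&\al&s_\beta&c(\al+\beta)&0,\ c\\
\text{(iv)}&cy=m=3&\al&s_\al s_\beta&2\al+\beta&1,\ 0
\end{array}
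\]
Every $T_S$ is a linearly independent subset of $R$, and $J(\tau,\rho)\leq0$ for
distinct $\tau,\rho\in T_S$. If $\gamma'$ is the other vertex of the edge, then
(SR6--7) and \eqref{string} give
\begin{equation}\label{shift}
s_\gamma(\gamma'^*)=s_{\gamma^*}(\gamma'),\qquad
n_\gamma E_{\pm\gamma'^*}\sim n_{\gamma^*}E_{\pm\gamma'} .
\end{equation}
Let $n_w$ be obtained from $w$ by writing $n$ for $s$, and put
$X^\pm=n_wE_{\pm\gamma^*}\in\fg_S$.

\begin{lemma}\label{third}
We have $[E_{\pm\al},X^\pm]=[E_{\pm\beta},X^\pm]=0$.
\end{lemma}

\begin{proof}
We use the relations only up to non-zero factors, so by symmetry it suffices to
treat $X=X^+$. Write $e,e',b,b'$ for $E_\al,E_{\al^*},E_\beta,E_{\beta^*}$. By
(SR5), $[e,e']=0$, the element $E_{-\al}$ kills $b$ and $b'$, and $E_{-\beta}$
kills $e$ and $e'$. We use \eqref{string} throughout. If $c=1$, then
\begin{equation}\label{star}
be'b=-b^2e'=0,\qquad bee'b=-[be,be']\sim n_\beta[e,e']=0 .
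\end{equation}

(i) We have $eb'=e'b$ by (SR6), and $X\sim e^mb'$. So $eX=0$ by (SR5), and
$bX=0$ by \eqref{star}.

(ii) Let $Y=n_\al b'\sim e^3b'=e^2e'b$. Then $E_{-\beta}Y\sim e^2e'=0$. Hence
$X=n_\beta Y\sim bY$ and $bX=0$. Next,
$E_{-\al}X\sim be^2b'=bee'b=0$. Since $J(\al^\vee,\theta)=0$, this gives $eX=0$.

(iii) Here $X=n_\beta e'$, so $bX=0$. We have $ee'b=0$: for $c=1$ this is (SR8),
and for $c=2$ we have $2ee'b=e^3b'=0$. Therefore
\[
n_\beta^{-1}(eX)=[n_\beta^{-1}e,e']\sim e'eb\sim ee'b=0 .
\]

(iv) Let $Y=n_\beta e'\sim e'b$. Its $h_{\al^\vee}$-eigenvalue is $-1$, and
$e^2Y=0$ by (SR8). Hence $X=n_\al Y\sim ee'b$ and $eX=0$. Finally $bX=0$ by
\eqref{star}.
\end{proof}

\begin{lemma}\label{small}
{\rm(1)} Let $S$ be a vertex or an edge. Then $\fg_{S,0}=\fh$, and each
non-isotropic weight of $\fg_S$ lies in $R$ and has multiplicity one.

{\rm(2)} A homomorphism from $\fg_\al$ to a faithful $\cE$-algebra is non-zero on
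$\fg_{\al,\nu}$ for every $\nu\in\pm R_\al$.
\end{lemma}

\begin{proof}
(1) We apply Lemma~\ref{descent}(3) with $T=T_S$. For a vertex, \eqref{local}
follows from (SR3--5). For an edge, we take the root vectors $E_{\pm\al}$,
$E_{\pm\beta}$, $X^\mp$, and we use Lemma~\ref{third} as well. The subalgebra
which they generate with $\fh$ contains $E_{\pm\gamma^*}=n_w^{-1}X^\pm$. By
\eqref{shift} it contains $E_{\pm\gamma'^*}$ too, so it is $\fg_S$.

(2) Let $\mu\in\{\al,\al^*\}$. The image of $E_\mu$ is non-zero by (SR4). If
$p(\mu)=1$, so is that of $[E_\mu,E_\mu]$, by \eqref{odd}. Now apply $n_\al$,
$n_{\al^*}$ and Lemma~\ref{roots}(2).
\end{proof}

For each vertex $\al$, put
\[
V_\al^\pm=\bigoplus_{j\in\Z}\fg_{\al,\pm\al+ja},\qquad
N_\al=\bigoplus_{j\neq0}\fg_{\al,ja}.
\]
We have $E_{\pm\al}\in V_\al^\pm$, and also $E_{\pm\al^*}\in V_\al^\pm$ if
$c(\al)=1$. If $c(\al)=2$, then $[E_{\pm\al},E_{\pm\al^*}]=0$ gives
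\begin{equation}\label{double}
E_{\pm\al^*}\sim[E_{\pm\al},[E_{\mp\al},E_{\pm\al^*}]]\in[V_\al^\pm,V_\al^\pm].
\end{equation}
So $\fh$, $V_\al^+$ and $V_\al^-$ generate $\fg_\al$. By
Lemma~\ref{descent}(1), $N_\al\subset[V_\al^+,V_\al^-]$.

\subsection{The whole diagram}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{cartan}, $\fg_\cD$ is faithful, and hence so is every $\fg_S$.
The images of the $V_\al^\pm$ generate $\fg_\cD$ together with $\fh_\cD$. We
claim that they satisfy \eqref{local}.

For a single vertex this is clear. The generators over two distinct non-adjacent
vertices commute by (SR5), which settles that case. Let $S=(\al,\beta)$ be an edge.
By Lemma~\ref{small}, the image of $V_\al^\pm$ in $\fg_S$ is the whole of
$\bigoplus_j\fg_{S,\pm\al+ja}$, and likewise for $\beta$. This gives the second
condition in \eqref{local}. The first holds because $\pm(\al-\beta)+ja$ is
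non-isotropic and not in $R$.

Now apply Lemma~\ref{descent} with $T=\Pi$ and $I=\Z a$. By part (1),
$\fg_{\cD,0}$ is the sum of the images of the $\fg_{\al,0}$, so it equals
$\fh_\cD$. By part (2), each non-isotropic weight is $W$-conjugate to one whose
weight space lies in the image of some $\fg_\al$. By Lemma~\ref{small}(1) it
belongs to $R$ and has multiplicity one. Conversely, every element of
$R=\bigcup WR_\al$ is a weight, by Lemma~\ref{small}(2). The remaining weights are
isotropic, so they lie in $\Z\delta+\Z a$.
\end{proof}

\section{Proof of Lemma~\ref{cartan}}

\subsection{Contragredient Lie superalgebras}

The following lemma is due to Kac \cite{K1}, \cite[\S1.2]{K2}. We recall the
proof because our spaces may be infinite dimensional.

\begin{lemma}\label{kac}
Let $L_0$ be a Lie superalgebra, let $L_1$ and $L_{-1}$ be $L_0$-modules, and let
$[\ ,\ ]:L_1\otimes L_{-1}\to L_0$ be an even map of $L_0$-modules. Then these
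spaces and brackets are the part of degrees $-1,0,1$ of a Lie superalgebra
$L=\bigoplus_{j\in\Z}L_j$ which they generate, and in which
\begin{equation}\label{minimal}
z\in L_{\pm j},\quad j\geq2,\quad[z,L_{\mp1}]=0\quad\Longrightarrow\quad z=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\widetilde L$ be generated by $L_{-1}\oplus L_0\oplus L_1$, with the given
brackets as relations. As in Lemma~\ref{descent}(1), its component of degree $j$
is the image of $L_j$ for $|j|\leq1$.

Let $F$ be the free Lie superalgebra on $L_{-1}$. The spaces $L_{-1}$ and $L_0$
act on $U(F\rtimes L_0)=T(L_{-1})\otimes U(L_0)$ by left multiplication $\pi$.
For $x\in L_1$, define $\pi(x)$ recursively: it kills $1\otimes U(L_0)$, and
$[\pi(x),\pi(x')]=\pi([x,x'])$ for $x'\in L_{-1}$. For $u\in L_0$, the operator
$[\pi(u),\pi(x)]-\pi([u,x])$ kills $1\otimes U(L_0)$ and supercommutes with all
$\pi(x')$, so it is zero. Thus $\pi$ is a representation of $\widetilde L$.
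Evaluating at $1\otimes1$, we see that $L_{-1}$ and $L_0$ embed in
$\widetilde L$. By symmetry, so does $L_1$.

Let $L$ be the quotient of $\widetilde L$ by the largest graded ideal lying in
degrees $|j|\geq2$. An element $z$ as in \eqref{minimal} generates an ideal of
$L$ lying in those degrees, so $z=0$.
\end{proof}

Let $S$ be a vertex or an edge. Apply Lemma~\ref{kac} to $L_0=\fh\cong\cE$,
$L_1=\bigoplus\C e_\tau$ and $L_{-1}=\bigoplus\C f_\tau$, where $\tau\in T_S$.
Here $e_\tau$, $f_\tau$ have weights $\tau$, $-\tau$ and parity $p(\tau)$, and
$[e_\tau,f_\rho]=\delta_{\tau\rho}h_{\tau^\vee}$. We obtain a faithful
$\cE$-algebra $K_S$, the contragredient Lie superalgebra with simple roots $T_S$.

For $\tau\neq\rho$, the integer $r=-J(\tau^\vee,\rho)$ is non-negative, and it is
even if $e_\tau$ is odd. The usual rank one computation shows that all the
$f$'s kill $e_\tau^{r+1}e_\rho$, so this element is zero by \eqref{minimal}.
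Likewise $f_\tau^{r+1}f_\rho=0$. Hence the $(e_\tau,f_\tau)$ are $\tau$-pairs, and
Lemma~\ref{descent}(3) applies to $K_S$.

Being symmetrizable, $K_S$ has a non-degenerate even supersymmetric invariant
form with $(h_\sigma,h_{\sigma'})=J(\sigma,\sigma')$; see \cite[\S5.4]{M}, or
\cite[Theorem~2.2]{K3} for Lie algebras. Invariance shows that only opposite
weights are paired, and that
\begin{equation}\label{form}
[x,x']=(x,x')h_\lambda\qquad(x\in K_{S,\lambda},\ x'\in K_{S,-\lambda}).
\end{equation}

\begin{lemma}\label{model}
There is a homomorphism $\varphi_S:\fg_S\to K_S$.
\end{lemma}

\begin{proof}
By \eqref{shift}, each root lying over a vertex of $S$ is conjugate to an element
of $T_S$ under $\langle s_\tau\mid\tau\in T_S\rangle$. So we can choose pairs
$(E_\mu,E_{-\mu})$ in $K_S$ satisfying (SR1--4).

The left sides of (SR5), (SR8) and (SR9) vanish because their weights are
non-isotropic and not in $R$. Indeed, in (SR5) we have $J(\mu,\nu)\ne0$. If
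$J(\mu,\nu)>0$, then $\mu+\nu$ either has coefficients of both signs or equals
$\pm(\gamma+\gamma^*)$ for a vertex $\gamma$. Neither is in $R$, by
\eqref{shape}. If $J(\mu,\nu)<0$, the weight is $s_\mu(\nu-\mu)$, and the
previous case applies to $-\mu$ and $\nu$. In (SR8--9) we have $y=m$, and the
weight is $\pm s_\al(\beta+(y-i)k(\al)a)$ with $0<(y-i)k(\al)<k(\beta)$.

It remains to arrange (SR6--7). Put
$\kappa=2/J(\beta,\beta)=(E_\beta,E_{-\beta})=(E_{\beta^*},E_{-\beta^*})$. For
$\mu\in\{\al,\al^*\}$, $\nu\in\{\beta,\beta^*\}$ and $r=-J(\mu^\vee,\nu)$,
invariance gives
\[
(E_\mu E_\nu,\,E_{-\mu}E_{-\nu})=-r\kappa,\qquad
(E_\mu^rE_\nu,\,E_{-\mu}^rE_{-\nu})=(-1)^r(r!)^2\kappa .
\]
(If $p(\mu)=1$, then $r=2$, and the second formula follows from \eqref{odd}.)
Hence the pairing of the left sides of (SR6) and (SR7) is non-zero and equals the
pairing of their right sides. For $c=1$ both are given by the same formula, as
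$y\in\{1,m\}$; for $c=2$ both are $4\kappa$. The two sides of each relation are
therefore non-zero vectors in the same one-dimensional root space. Multiply
$E_{\pm\beta^*}$ by $t^{\pm1}$, with $t$ chosen so that (SR6) holds. The pairings
do not change, so (SR7) holds as well.
\end{proof}

Fix the maps $\varphi_S$. For a vertex $\al$, the map $\varphi_\al$ is onto, and
we pull the form of $K_\al$ back to $\fg_\al$. By \eqref{form},
$[N_\al,N_\al]\subset N_\al+\C h_a$. If $\al$ is a vertex of $S$, the map
$\fg_\al\to K_S$ preserves the forms, again by \eqref{form}. By
Lemma~\ref{small}, it identifies $V_\al^\pm$ with
$\bigoplus_jK_{S,\pm\al+ja}$. In particular the pairing of $V_\al^+$ with
$V_\al^-$ is non-degenerate.

\subsection{Gluing}

\begin{lemma}\label{commute}
{\rm(1)} For an edge $S=(\al,\beta)$, the images of $N_\al$ and $N_\beta$ in
$K_S$ commute modulo $\C h_a$.

{\rm(2)} Let $\al$ be a vertex, and let $V$ be $V_\al^+$ or $V_\al^-$. Operators
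on $V$ which are homogeneous for the weight grading and commute with $\ad N_\al$
commute with each other.
\end{lemma}

\begin{proof}
(1) Since $g(\beta)=\emptyset$, the relations of $\fg_\beta$ are the
Chevalley--Serre relations of type $A_1^{(1)}$. By
\cite[Theorems~9.11 and~7.4]{K3}, $\fg_\beta\cong K_\beta$ is the affinization of
$\mathfrak{sl}_2$, up to a central summand in $\fh$. So the form on $N_\beta$ is
non-degenerate, and $[N_\beta,N_\beta]\subset\C h_a$.

We work in $K_S$. Given a weight vector $u\in N_\al$, choose $u'\in N_\beta$ of
the same weight with $u-u'$ orthogonal to $N_\beta$. Then $u-u'$ is orthogonal to
$\fh+N_\beta$, so
\[
([u-u',x],x')=(u-u',[x,x'])=0\qquad(x\in V_\beta^\pm,\ x'\in V_\beta^\mp).
\]
Thus $u-u'$ kills $V_\beta^\pm$, and hence
$N_\beta\subset[V_\beta^+,V_\beta^-]$. It follows that
$[u,N_\beta]=[u',N_\beta]\subset\C h_a$.

(2) We work in $K_\al$ and take $V=V_\al^+$; the other case is symmetric. Let
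$x\in V_\al^+$ and $x'\in V_\al^-$ be non-zero weight vectors. By
Lemma~\ref{roots}(2), $x'$ is the second member of a $\nu$-pair with
$\nu\in\al+\Z a$. The $h_{\nu^\vee}$-eigenvalue of $x$ is $2$, so $[x,x']\neq0$
by \eqref{string}. Hence some weight vector $u\in\fh+N_\al$ satisfies
$([u,x],x')=(u,[x,x'])\neq0$. Then $[u,x]$ spans the weight space paired with
$x'$. As $x$ and $x'$ were arbitrary, $V$ has no non-zero proper graded subspace
stable under $\ad N_\al$.

So each non-zero operator of the stated kind is invertible. One of degree zero
has an eigenvalue, and is therefore a scalar. The degrees which occur form a
subgroup of $\Z a$, which is cyclic. Hence all these operators are scalar
multiples of integral powers of one of them.
\end{proof}

Form the external direct sums
\[
P=\fh\oplus\bigoplus_{\al\in\Pi}N_\al,\qquad
V^\pm=\bigoplus_{\al\in\Pi}V_\al^\pm,\qquad\text{where }\fh\cong\cE,
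\]
and give $P$, $V^\pm$ the degrees $0$, $\pm1$. We say that the elements of
$N_\al$ and $V_\al^\pm$ are {\it at} $\al$. We define brackets
$P\times P\to P$, $P\times V^\pm\to V^\pm$, $V^+\times V^-\to P$, and a bilinear
form, by the following rules.
\begin{itemize}
\item If each of the two arguments is at $\al$ or in $\fh$, compute in
$\fg_\al$.
\item If they are at the two vertices of an edge $S=(\al,\beta)$, compute in
$K_S$. By Lemma~\ref{commute}(1) and \eqref{shape}, the bracket lies in $\C h_a$,
$V_\al^\pm$ or $V_\beta^\pm$, so it defines an element of $P$ or $V^\pm$.
\item If they are at distinct non-adjacent vertices, the result is zero.
\end{itemize}
Note that $h_a$ is central, that $\fh$ is orthogonal to every $N_\al$, and that
$P$ preserves every $V_\al^\pm$. For $\al\neq\beta$, the spaces $V_\al^+$ and
$V_\beta^-$ commute and are orthogonal.

\begin{lemma}\label{glue}
The space $P$ is a Lie superalgebra, and $V^+$, $V^-$ are $P$-modules. Moreover
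$([z,z'],z'')=(z,[z',z''])$ whenever the three degrees add up to zero.
\end{lemma}

\begin{proof}
Each assertion is an identity in three arguments. We may take each argument to be
a weight vector of definite parity, lying in $\fh$ or at a vertex.

If at most one vertex occurs, the identity holds in some $\fg_\al$. If the
vertices which occur are those of an edge $S$, then every term is a number or lies
in $\C h_a$ or in some $V_\gamma^\pm$ with $\gamma$ in $S$. These spaces embed in
$K_S$, where the identity holds. If just two non-adjacent vertices occur, every
term is zero.

If three distinct vertices occur, every term is again zero, except in the module
identity for $u\in N_\beta$, $v\in N_\gamma$ and $z\in V_\al^\pm$. As
$[u,v]\in\C h_a$, that identity says that $u$ and $v$ supercommute on
$V_\al^\pm$. Suppose that $u$ is odd. Then $g(\beta)\neq\emptyset$, so by
\eqref{edge} either $\al$ is not adjacent to $\beta$ or $V_\al^\pm$ is purely
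even. In both cases $u$ acts as zero. The same applies to $v$, so let both be
even. By the case of two vertices, they commute with $\ad N_\al$ on $V_\al^\pm$.
Now apply Lemma~\ref{commute}(2).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{cartan}]
{\it Step 1. The glued algebra.}
Let $P^\perp$ be the radical of the form on $P$. It is an ideal, and
$P^\perp\cap\fh=0$. It kills $V^\pm$, because $([u,x],x')=(u,[x,x'])$ and the
pairing of $V^+$ with $V^-$ is non-degenerate. Let $u,v\in P$, $x\in V^+$ and
$x'\in V^-$, and write $|\cdot|$ for parity. Lemma~\ref{glue} gives
\begin{multline*}
\bigl(v,\ [u,[x,x']]-[[u,x],x']-(-1)^{|u||x|}[x,[u,x']]\bigr)\\
=\bigl([[v,u],x]-[v,[u,x]]+(-1)^{|u||v|}[u,[v,x]],\ x'\bigr)=0 .
\end{multline*}
So $V^+\otimes V^-\to P/P^\perp$ is a map of modules. Lemma~\ref{kac} now yields
a faithful $\cE$-algebra $L$ with $L_0=P/P^\perp$ and $L_{\pm1}=V^\pm$.

We define elements $E_\mu\in L$ for $\mu\in\cB$. Those which lie in some
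$V_\al^\pm$ are already given. If $c(\al)=2$, write $E_{\pm\al^*}\in\fg_\al$ as a
bracket of two elements of $V_\al^\pm$ by \eqref{double}, and take the same
bracket in $L$. It suffices to verify (SR1--9) in $L$, for then $\fg_\cD$ maps to
a faithful algebra. The relations (SR1--3) are clear.

{\it Step 2. Non-adjacent vertices.}
Let $\al\ne\beta$ be non-adjacent. We have $[V_\al^\pm,V_\beta^\mp]=0$ by
definition. The space $[V_\al^+,V_\al^-]$ lies in $N_\al+\C h_\al+\C h_a$, so it
kills $V_\beta^\pm$; the same holds with $\al$ and $\beta$ exchanged. Hence
$V^\mp$ kills $[V_\al^\pm,V_\beta^\pm]$, and the latter is zero by
\eqref{minimal}. This gives (SR5) for these two vertices.

{\it Step 3. Edges.}
Every other relation is a relation of $\fg_S$ for some edge $S=(\al,\beta)$. Let
$\Gamma\subset K_S\oplus L$ be the subalgebra generated by the diagonal copies of
$\fh$, $V_\al^\pm$ and $V_\beta^\pm$. By construction, the triple brackets in
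\eqref{local} have the same values in $K_S$ and in $L$, and
$[V_\al^\pm,V_\beta^\mp]=0$ in both. So the diagonal copies satisfy
\eqref{local}. By Lemma~\ref{descent}(1), the parts of $\Gamma$ of degree $\pm1$
are diagonal. So is its part of weight $0$, since the bracket of two vectors of
opposite weights in $V_\gamma^+$ and $V_\gamma^-$ is the same element of $\fh$ in
both algebras.

Let $(0,z)\in\Gamma$ be a weight vector whose weight is $0$ or lies outside
$\Z a$. We claim that $z=0$. We have just seen this for weight $0$ and for degree
$\pm1$. By Lemma~\ref{descent}(1), the only other case is degree $\pm j$ with
$j\geq2$, and then $z$ lies in the subalgebra generated by $V_\al^\pm$ and
$V_\beta^\pm$. So $z$ commutes with $V_\gamma^\mp$ for $\gamma\neq\al,\beta$. By
induction on $j$, it also commutes with $V_\al^\mp$ and $V_\beta^\mp$. Hence
$z=0$ by \eqref{minimal}.

Finally, $\Gamma$ contains $(\varphi_S(E_\mu),E_\mu)$ for every $\mu$ over $\al$
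or $\beta$. Evaluate a defining relation of $\fg_S$ on these elements. By
Lemma~\ref{model} the result has the form $(0,z)$. Its weight is $0$ or
non-isotropic, so $z=0$. Thus all the relations hold in $L$.
\end{proof}

\end{document}
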